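\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\it #1:\/} }
 {\hfill\rule{1.1ex}{1.1ex}\par\medskip}
\newcommand{\remark}{\par\medskip\noindent\underline{\it Remark:\/} }
\newcommand{\BC}{\mathbb C}
\newcommand{\RR}{\mathcal R}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Lb}{\Lambda}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}

\title{Rows and columns of random permutations, involutions and words,
and Painlev\'e equations}
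\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Permutations with no increasing subsequence longer than $\ell$ are counted by
a Toeplitz determinant (Gessel \cite{G}), or equivalently by an integral over
$U(\ell)$. Similar group integrals count involutions and words. Adler and van
Moerbeke \cite[Theorem 0.1]{AvM} expressed three generating functions of this
kind through particular solutions of Painlev\'e V. All three concern one
statistic, the first row of the Robinson--Schensted--Knuth diagram.

We extend the three parts of their theorem from the first row to the whole
diagram. The joint law of any finite set of rows and columns is governed by
one system of ordinary differential equations, whose size depends only on the
number of conditions imposed. This includes the joint law of the longest
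increasing and the longest decreasing subsequence. For permutations we prove
two further facts:
\begin{description}
\item[(a)] The longest {\sl monotone} subsequence, for which Ulam \cite{U}
posed his problem, is governed by Painlev\'e V itself, and the solution is a
rational function.
\item[(b)] With $r$ independently placed conditions, the least possible order
of a differential equation is $2r$.
\end{description}

Write $S_n$ for the permutations of $n$ letters, $S^0_{2n}$ for the
fixed-point free involutions of $2n$ letters, and $S_{n,k}$ for the words of
length $n$ in $k$ letters. Let $\lb(\pi)$ be the diagram of $\pi$. Its first
row $\lb_1$ and first column $\lb'_1$ are the lengths of the longest weakly
increasing and the longest strictly decreasing subsequence. The other rows and
columns measure unions of such subsequences (Greene \cite{Gr}).

Fix distinct integers $c_1,\dots,c_r$ and complex weights
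$\rho_1,\dots,\rho_r$. Set $\rho(c_j)=\rho_j$, and $\rho(c)=1$ for all other
integers $c$. With $(a,b)$ denoting the box in row $a$ and column $b$, put
$$
\rho^\lb=\prod_{(a,b)\in\lb}\rho(b-a),\qquad
\rho^\lb_{\rm ev}=\prod_{(a,b)\in\lb,\ a\ {\rm even}}\rho(b-a).
$$
Thus $\rho_j$ marks the number of boxes on the diagonal $b-a=c_j$, and this
number tells which boxes of that diagonal belong to $\lb$. The diagram of a
fixed-point free involution has $\lb_1=\lb_2$, $\lb_3=\lb_4,\dots$, so its
even rows determine it.

{\sl Notation}: Matrices of size $r+1$ are indexed by $0,\dots,r$, the
standard basis is $e_0,\dots,e_r$, and $c_0=0$. We write $\theta=t\,\pl/\pl t$.
Given a parameter $\ep$, define $\gamma_j$ and choose $\sigma_j$, for
$1\le j\le r$, by
$$
\begin{array}{lll}
\displaystyle\sigma_j^2=(1-\rho_j)\prod_{0\le c<c_j}\rho(c),&
\displaystyle\gamma_j=\prod_{i=1}^{c_j}(1+i\ep),&\mbox{if }c_j\ge0,\\[4mm]
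\displaystyle\sigma_j^2=(1-\rho_j)\prod_{c_j<c<0}\rho(c),&
\displaystyle\gamma_j=\prod_{i=1}^{|c_j|}(1-i\ep),&\mbox{if }c_j<0.
\end{array}
$$
We assume $\sigma_j\ne0$. For involutions we also assume $\rho_j\ne0$ when
$c_j$ is negative and even. The coefficients of the generating functions are
polynomials in the weights, so the excluded weights are reached by continuity.

\begin{theorem}\label{main}
The system of $(r+1)\times(r+1)$ matrix equations
\begin{equation}\label{sys}
\theta\Lb=[\Lb,\,M+2\ep t^2\Pi],\qquad
\theta\Pi=[M,\Pi],\qquad
\theta M=2t^2[\Lb,\Pi]
\end{equation}
has exactly one solution, holomorphic near $t=0$, such that $\Lb$ and $\Pi$
are projections of rank one,
$$M(0)=\diag(0,c_1,\dots,c_r),\qquad \Lb_{00}(0)=\Pi_{00}(0)=1,$$
and, modulo $t^{|c_j|+1}$ for $1\le j\le r$,
\begin{equation}\label{init}
(\Lb_{0j},\Lb_{j0},\Pi_{0j},\Pi_{j0})\equiv
\frac{\sigma_j\,t^{|c_j|}}{|c_j|!}\times
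\begin{cases}(-\gamma_j,\,0,\,0,\,1),&c_j\ge0,\\
(0,\,\gamma_j,\,-1,\,0),&c_j<0.\end{cases}
\end{equation}
Put
$$
g=\Tr\Lb\Pi,\qquad
\tau(t)=\exp\Bigl(4\int_0^t u\log\frac tu\;g(u)\,du\Bigr).
$$
Then, near $t=0$,
\begin{align*}
{\bf(i)}\quad&\sum_{n\ge0}\frac{t^{2n}}{(2n)!}\sum_{\pi\in S^0_{2n}}
 \rho_{\rm ev}^{\lb(\pi)}=\sqrt{\tau(t)\,\frac{\Delta(t)}{\Delta(0)}}
 &&\mbox{for }\ep=0,\\
{\bf(ii)}\quad&\sum_{n\ge0}\frac{t^{2n}}{(n!)^2}\sum_{\pi\in S_n}
 \rho^{\lb(\pi)}=\tau(t)&&\mbox{for }\ep=0,\\
{\bf(iii)}\quad&\sum_{n\ge0}\frac{t^{2n}}{n!\,k^n}\sum_{\pi\in S_{n,k}}
 \rho^{\lb(\pi)}=\tau(t)&&\mbox{for }\ep=1/k.
\end{align*}
In {\rm(i)}, $\Delta(t)$ is the determinant with columns
$\psi_j(1,t)+(-1)^{c_j}\psi_j(-1,t)$, $0\le j\le r$, and $\Delta(0)\ne0$.
The vectors $\psi_j(z,t)$ solve the linear equation
$\pl_t\psi=(z\Lb-z^{-1}\Pi)\psi$, with
\begin{equation}\label{psi}
\begin{aligned}
\psi_0(z,0)&=e_0+\sum_{c_i<0}\sigma_i(-z)^{c_i}e_i,\\
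\psi_j(z,0)&=z^{c_j}e_j&&(j\ge1,\ c_j\ge0),\\
\psi_j(z,0)&=e_0+\sum_{c_j<c_i<0}\sigma_i(-z)^{c_i}e_i
 +\frac{\sigma_j(-z)^{c_j}}{1-\rho_j}\,e_j&&(c_j<0).
\end{aligned}
\end{equation}
\end{theorem}

The three generating functions of \cite[Theorem 0.1]{AvM} are, after a change
of variable, the case $r=1$, $c_1=\ell$, $\rho_1=0$. The case $r=2$,
$(c_1,c_2)=(\ell,-m)$, $\rho_1=\rho_2=0$ counts the permutations and words
with $\lb_1\le\ell$ and $\lb_1'\le m$. For odd $m$, it also counts the
fixed-point free involutions with $\lb_1\le\ell+1$ and $\lb'_1\le m-1$
(their $\lb_1'$ is always even).

For the first row, the Painlev\'e equation is due to Hisakado \cite{H} and
Tracy--Widom \cite{TW1} for permutations, to Tracy--Widom \cite{TW2} for
words, and to Adler--van Moerbeke \cite{AvM} for involutions. See also
Baik--Rains \cite{BR}, Forrester--Witte \cite{FW} and Borodin \cite{B}. For
$r=1$, $c_1\ge0$ and an arbitrary weight, a Painlev\'e equation for (ii)
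follows from the identity between discrete and continuous Bessel determinants
of Moriya, Nagao and Sasamoto \cite{MNS}.

The closest work on several rows is that of Cafasso and Ruzza \cite{CR}. They
study multiplicative statistics of the Poissonized Plancherel measure, which
include (ii) for nonnegative $c_j$ and weights in $[0,1]$. They obtain a
cylindrical Toda equation and a nonlocal discrete Painlev\'e II equation, both
involving a simultaneous shift of the $c_j$. For the continuous Bessel
process, Charlier and Doeraene \cite{CD} found coupled Painlev\'e V equations.
Sums weighted by $\rho^\lb$ are hypergeometric $\tau$-functions in the sense
of Orlov and Scherbin \cite{OS}. The system (\ref{sys}) is isomonodromic in
the sense of \cite{JMU}, and we claim no novelty for it as a system. To our
knowledge, the initial value problem for arbitrary rows and columns in the
three models is new, as are the next two theorems.

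Put
$$
\tau_{\ell,m}(t)=\sum_{n\ge0}\frac{t^{2n}}{(n!)^2}\,
\#\{\pi\in S_n\mid \lb_1(\pi)\le\ell,\ \lb_1'(\pi)\le m\}.
$$

\begin{theorem}\label{mono} {\em(Longest monotone subsequence)}
For $\ell\ge1$, the Painlev\'e V problem
\begin{equation}\label{PV}
\left\{\begin{array}{l}
\displaystyle w''=\Bigl(\frac1{2w}+\frac1{w-1}\Bigr)w'^2-\frac{w'}t
 +\frac{2\ell^2w(w-1)^2}{t^2}+\frac{8w(w+1)}{w-1},\\[4mm]
\displaystyle w(t)=-\frac{t^{2\ell}}{2(\ell!)^2}+O(t^{2\ell+1})
\end{array}\right.
\end{equation}
has a unique solution $w_\ell$ holomorphic at $0$, and $w_\ell$ is rational.
With $\kappa_\ell=(1+w_\ell)/(1-w_\ell)$,
\begin{align}
\tau_{\ell,\ell}(t)&=\exp\Bigl(4\int_0^tu\log\frac tu\;
 \kappa_\ell(u)^2\,du\Bigr),\label{diag}\\
\tau_{\ell+1,\ell}(t)&=\sqrt{\tau_{\ell,\ell}\,\tau_{\ell+1,\ell+1}}\;
 \cos\int_0^t\bigl(\kappa_{\ell+1}(u)-\kappa_\ell(u)\bigr)du.\label{near}
\end{align}
\end{theorem}

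\remark With $x=t^2$, the first two solutions are
$$
w_1=-\frac{x}{x+2},\qquad
w_2=-\frac{x^2(x+6)^2}{(x+2)(x^3+18x^2+72x+144)}.
$$
They give $\tau_{1,1}=1+x$ and $\tau_{2,2}=1+x+x^2/2+x^3/9+x^4/144$.

\medskip
Let $\iota$ be the order-reversing permutation. The condition $\pi^2=\iota$
says that the matrix of $\pi$ is invariant under a quarter turn. This symmetry
type is not among those expressed by group integrals in \cite{BR} and
\cite[Proposition 1.2]{AvM}.

\begin{corollary}\label{quarter}
For $L\ge2$,
$$
\sum_{n\ge0}\frac{t^{2n}}{(2n)!}\,
\#\{\pi\in S_{4n}\mid\pi^2=\iota,\ \lb_1(\pi)\le L\}
=\tau_{\lceil L/2\rceil,\lfloor L/2\rfloor}(t).
$$
Hence this series is also given by Painlev\'e V, through {\rm(\ref{diag})} or
{\rm(\ref{near})}.
\end{corollary}

\begin{theorem}\label{order} {\em(Optimal order)}
Let $\ep=0$. There is a nonzero polynomial $P$, depending only on $r$, such
that
$$P(c_1,\dots,c_r;\,t,g,g',\dots,g^{(2r)})=0$$
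for all $c_j$ and all weights. No nonzero polynomial relation of this form has
order less than $2r$, even if the weights, and the signs and relative order of
the $c_j$, are kept fixed.
\end{theorem}

In particular, for $\tau_{\ell,m}$ with $\ell$ and $m$ independent the least
order is four. The drop to order two in Theorem \ref{mono} comes from the
symmetry $\ell=m$.

\medskip
{\bf Plan of the proofs.} Section 1 writes the generating functions as
determinants and Pfaffians. Section 2 solves a linear problem for $r+1$
Laurent series, one for each interval cut out by the $c_j$. Its solution matrix
satisfies a Lax pair, by the familiar mechanism that links Hermite--Pad\'e
approximation to isomonodromy (see Mano--Tsuda \cite{MT}). Section 3 finds the
initial conditions and identifies $\tau$. In Section 4 the square of the
Pfaffian is shown to differ from $\tau$ by a determinant of size $r+1$; this
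strategy goes back to Tracy and Widom's treatment of the orthogonal and
symplectic ensembles \cite{TW0}. Sections 5 and 6 prove Theorems \ref{mono}
and \ref{order}.

\section{Young diagrams, determinants and Pfaffians}

Let
$$\varphi(z)=\sum_{n\ge0}\varphi_nz^n=(1-\ep tz)^{-1/\ep},$$
which means $e^{tz}$ when $\ep=0$. Write
$s_\lb[\varphi]=\det(\varphi_{\lb_a-a+b})$ for the Schur function. If $f^\lb$
is the number of standard tableaux of shape $\lb$, then
$s_\lb[e^{tz}]=f^\lb t^{|\lb|}/|\lb|!$. For $\ep=1/k$, $s_\lb[\varphi]$ is
$(t/k)^{|\lb|}$ times the number of semistandard tableaux of shape $\lb$ with
entries at most $k$.

By the Robinson--Schensted--Knuth correspondence \cite[Chapter 7]{S}, the left
sides of (ii) and (iii) are both given by the first series below, and the left
side of (i) by the second:
\begin{equation}\label{series}
\tau=\sum_\lb\rho^\lb s_\lb[e^{tz}]\,s_\lb[\varphi],\qquad
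F=\sum_{\lb\ {\rm with\ even\ columns}}\rho^\lb_{\rm ev}\,s_\lb[e^{tz}].
\end{equation}
From now on $\tau$ denotes this series. We have to prove
$\theta^2\log\tau=4t^2g$ and $F^2\doteq\tau\Delta$, where $\doteq$ means
equality up to a nonzero constant factor.

Let $m\ge1$, and suppose $\rho(c)\ne0$ for $-m<c<0$. Define $d_h$, for
$h>-m$, by
$$d_0=1,\qquad d_{h+1}=\rho(h)\,d_h.$$
With $1/n!=\varphi_n=0$ for $n<0$, set
$$
X_{ab}(u)=\sum_{h>-m}\frac{u^{h-a}}{(h-a)!}\,d_h\,\varphi_{h-b},\qquad
T_m(u)=\bigl(X_{ab}(u)\bigr)_{-m<a,b\le0}.
$$
Let $W$ be the matrix with entries $W_{hb}=t^{h-b}/(h-b)!$, for $h>-m$ and
$-m<b<0$. Let $K$ be the skew-symmetric tridiagonal matrix with
$K_{h,h+1}=d_{h+1}$ for $h>-m$.

\begin{proposition}\label{dets}
We have
$$\det T_m(u)\doteq\sum_{\lb_1'\le m}\rho^\lb s_\lb[e^{uz}]\,s_\lb[\varphi].$$
If $m$ is odd, then $\Pf(W^\top KW)$ is a nonzero constant times the part of
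the sum $F$ with $\lb'_1<m$.
\end{proposition}

\begin{proof}
Expand $\det T_m$ by Cauchy--Binet over the sets
$\{\lb_a-a+1\mid1\le a\le m\}$. The two minors are the two Schur functions,
and $d_{\lb_a-a+1}/d_{-a+1}$ is the product of $\rho(b-a)$ along row $a$.

The minor summation formula \cite{IW} gives
$\Pf(W^\top KW)=\sum_H\Pf K_H\det W_H$, where $H$ runs over the sets
$\{\lb_a-a\mid1\le a\le m-1\}$. Here $\det W_H=s_\lb[e^{tz}]$. Since $K$ is
tridiagonal, $\Pf K_H=0$ unless $\lb_1=\lb_2$, $\lb_3=\lb_4,\dots$, and in
that case $\Pf K_H=\prod_{a\ \rm even}d_{\lb_a-a+1}$.
\end{proof}

\section{The wave matrix and its Lax pair}

\subsection{A linear problem for $r+1$ Laurent series}

Let $\RR=\BC[z,z^{-1}][[t]]$. For $I\subset\mathbb R$, let $\RR_I$ consist of
the elements whose exponents of $z$ lie in $I$. The notation $\RR_{\le0}$,
$\RR_{>0}$ and so on has the same meaning.

The points $c_1,\dots,c_r$ cut $\mathbb R$ into $r+1$ closed intervals. Let
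$I_0$ be the one containing $-1/2$. Of the two intervals that meet at $c_j$,
call $I_j$ the one farther from $-1/2$ and $I_{j'}$ the nearer one. Set
$\alpha_0=\beta_0=1$ and
$$
(\alpha_j,\beta_j)=(1,\,\rho_j\beta_{j'})\ \mbox{ if }c_j\ge0,\qquad
(\alpha_j,\beta_j)=(\rho_j\alpha_{j'},\,1)\ \mbox{ if }c_j<0.
$$
Then $\sigma_j^2$ equals $\beta_{j'}-\beta_j$ in the first case and
$\alpha_{j'}-\alpha_j$ in the second. Wherever $d_h$ is defined,
\begin{equation}\label{dh}
d_h=\beta_i/\alpha_i\quad\mbox{if }[h-1,h]\subset I_i.
\end{equation}

Let $\XX$ be the $\BC[[t]]$-module of row vectors
$\phi=(\phi_0,\dots,\phi_r)$ with $\phi_i\in\RR_{I_i}$. Put
$$
p(\phi)=\varphi^{-1}\sum_i\alpha_i\phi_i,\qquad
q(\phi)=e^{t/z}\sum_i\beta_i\phi_i,
$$
and write $p_h,q_h$ for the coefficients of $z^h$. Our linear problem is to
describe
$$E=\{\phi\in\XX\mid p(\phi)\in\RR_{\le0},\ q(\phi)\in\RR_{\ge0}\}.$$
On $E$ there are two functionals with values in $\BC[[t]]$:
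$$p_*(\phi)=p(\phi)\big|_{1/z=\ep t},\qquad q_*(\phi)=q(\phi)\big|_{z=0}.$$
Finally, define $\XX_+\subset\XX$ by removing the upper endpoint from each
$I_i$, and $\XX_-\subset\XX$ by removing the lower endpoint. Then
$z\XX_+=\XX_-$.

\begin{lemma}\label{basis}
The module $E$ is free of rank $r+1$. It has a basis whose rows form a matrix
$\Phi(z,t)$, invertible over $\RR$, such that $\Phi(z,0)$ has row $0$ equal to
$e_0^\top$ and row $j$ equal to
\begin{equation}\label{rows}
\sigma_j^{-1}z_j\,(e_{j'}-e_j)^\top,\qquad
z_j=\begin{cases}z^{c_j},&c_j\ge0,\\(-z)^{c_j},&c_j<0.\end{cases}
\end{equation}
There are unique elements
$$\phi^+\in E\cap(1-\ep tz)\XX_+,\qquad\phi^-\in E\cap\XX_-$$
with $p_*(\phi^+)=q_*(\phi^-)=1$. Modulo $t$ they do not depend on $z$.
\end{lemma}

\begin{proof}
$E$ is the kernel of the map $\XX\to\RR_{>0}\oplus\RR_{<0}$ that takes the
positive part of $p$ and the negative part of $q$. Modulo $t$, this map
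records, for each $h\ne0$, the sum of the coefficients of $z^h$ in
$\phi_0,\dots,\phi_r$. It is therefore surjective modulo $t$, and the stated
rows form a basis of its kernel modulo $t$. Solving order by order in $t$
lifts them to a basis of $E$. The determinant of $\Phi(z,0)$ is a monomial, so
$\Phi$ is invertible.

In $\XX_\pm$ each exponent $h$ is allowed in exactly one component. So the
restrictions of the map to $(1-\ep tz)\XX_+$ and to $\XX_-$ are still
surjective modulo $t$, each with kernel spanned by one constant unit vector.
On these two vectors $p_*$ and $q_*$, respectively, equal $1$ modulo $t$.
This gives $\phi^\pm$.
\end{proof}

The recursion for $\phi^\pm$ makes sense for all weights, and the coefficients
it produces are polynomials in the weights.

\subsection{The Lax pair}

Define column vectors over $\BC[[t]]$ by
$$
\xi=p_*(\Phi),\qquad\tilde\xi=q_*(\Phi),\qquad
\phi^+=\eta^\top\Phi,\qquad\phi^-=\tilde\eta^\top\Phi,
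$$
where functionals are applied row by row. Since
$\eta^\top\xi=\tilde\eta^\top\tilde\xi=1$, the matrices
$$\Lb=\xi\eta^\top,\qquad\Pi=\tilde\xi\tilde\eta^\top$$
are projections of rank one. Put $\zeta=tz/(1-\ep tz)$.

\begin{proposition}\label{lax}
The basis in Lemma \ref{basis} can be chosen so that
\begin{equation}\label{pair}
z\pl_z\Phi=\Bigl(\zeta\Lb+M+\frac tz\Pi\Bigr)\Phi,\qquad
\theta\Phi=\Bigl(\zeta\Lb-\frac tz\Pi\Bigr)\Phi,
\end{equation}
with $M$ independent of $z$ and $M(0)=\diag(0,c_1,\dots,c_r)$. The matrices
$\Lb,\Pi,M$ then satisfy {\rm(\ref{sys})}.
\end{proposition}

\begin{proof}
Let $\phi\in E$. The vectors $z\pl_z\phi$, $\pl_t\phi$, $(\zeta/t)\phi^+$ and
$z^{-1}\phi^-$ all lie in $\XX$, and
$$
\begin{aligned}
p(z\pl_z\phi)&=(z\pl_z+\zeta)\,p(\phi),&\quad
q(z\pl_z\phi)&=(z\pl_z+t/z)\,q(\phi),\\
p(\pl_t\phi)&=(\pl_t+\zeta/t)\,p(\phi),&\quad
q(\pl_t\phi)&=(\pl_t-1/z)\,q(\phi).
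\end{aligned}
$$
Multiplication by $\zeta/t=(z^{-1}-\ep t)^{-1}$ preserves $\RR_{\ge0}$. It also
maps into $\RR_{\le0}$ those elements of $\RR_{\le0}$ that vanish at
$1/z=\ep t$. In the same way, multiplication by $1/z$ preserves $\RR_{\le0}$
and maps into $\RR_{\ge0}$ those elements of $\RR_{\ge0}$ that vanish at
$z=0$. Hence
$$
z\pl_z\phi-p_*(\phi)\,\zeta\phi^+-q_*(\phi)\frac tz\phi^-\in E,\qquad
\pl_t\phi-p_*(\phi)\frac\zeta t\phi^++q_*(\phi)\frac1z\phi^-\in E.
$$
Applied to the rows of $\Phi$, this gives (\ref{pair}), with an extra term
$t\Omega(t)\Phi$ in the second equation. We remove that term by replacing
$\Phi$ with $H^{-1}\Phi$, where $H'=\Omega H$ and $H(0)=1$. The value of $M(0)$
is read from (\ref{rows}).

Since $\Phi$ is invertible and $\theta\zeta=z\pl_z\zeta$, the compatibility
condition of (\ref{pair}) is
$$
\zeta\,\theta\Lb+\theta M+\frac tz\,\theta\Pi
=\zeta[\Lb,M]+\frac tz[M,\Pi]+\frac{2t\zeta}z[\Lb,\Pi].
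$$
Now $t\zeta/z=t^2(1+\ep\zeta)$, and $\zeta,1,t/z$ are linearly independent
over $\BC[[t]]$. Comparing their coefficients gives (\ref{sys}).
\end{proof}

Adding the two equations (\ref{pair}) gives
\begin{equation}\label{sum}
(z\pl_z+\theta)\Phi=(2\zeta\Lb+M)\Phi.
\end{equation}

\section{Differential equations for permutations and words}

\subsection{The initial value problem}

\begin{lemma}\label{unique}
Consider a formal solution of {\rm(\ref{sys})} with $\Lb,\Pi$ of rank one,
$\Lb_{00}(0)=\Pi_{00}(0)=1$ and $M(0)=\diag(0,c_1,\dots,c_r)$. Its
coefficients of order $n\ge1$ are determined by those of lower order, together
with the coefficients of $t^n$ in
$$
\Lb_{0j},\ \Pi_{j0}\ \mbox{ if }c_j=n,\qquad
\Lb_{j0},\ \Pi_{0j}\ \mbox{ if }c_j=-n.
$$
\end{lemma}

\begin{proof}
Denote the coefficient of $t^n$ by a superscript $(n)$. The third equation
determines $M^{(n)}$. The first two then determine
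$(n+c_a-c_b)\Lb^{(n)}_{ab}$ and $(n-c_a+c_b)\Pi^{(n)}_{ab}$. This fixes row
$0$ and column $0$, apart from the listed entries. The remaining entries
follow from $\Lb_{ab}=\Lb_{a0}\Lb_{0b}/\Lb_{00}$, and likewise for $\Pi$.
\end{proof}

\begin{proposition}\label{ivp}
The matrices of Proposition \ref{lax} satisfy
$\Lb_{00}(0)=\Pi_{00}(0)=1$ and {\rm(\ref{init})}.
\end{proposition}

\begin{proof}
At $t=0$ we have $\xi=\tilde\eta=e_0$, and hence
$\eta_0=\tilde\xi_0=1$. By Lemma \ref{basis}, component $j$ of each of the
four vectors vanishes at $t=0$ if $c_j\ne0$.

Fix $j\ge1$ and put $n=|c_j|$. We claim that row $j$ and column $j$ of $\Lb$
and $\Pi$ are $O(t^n)$. Assume $n\ge1$. Conjugation by the diagonal matrix
that changes the sign of $e_j$ gives a second solution of (\ref{sys}). By
Lemma \ref{unique} it agrees with the first modulo $t^n$. This proves the
claim for the off-diagonal entries, and the entry $(j,j)$ follows from the
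rank condition.

By the second equation in (\ref{pair}), row $j$ of $\Phi$ and column $j$ of
$\Phi^{-1}$ therefore agree with their values at $t=0$ modulo $t^{n+1}$. All
congruences below are modulo $t^{n+1}$. The row is (\ref{rows}). The column is
$-\sigma_jz_j^{-1}\sum_ie_i$, where $i$ runs over the intervals that $c_j$
separates from $-1/2$. With sums over the same $i$,
\begin{equation}\label{tails}
\eta_j\equiv-\sigma_jz_j^{-1}\sum_i\phi_i^+,\qquad
\tilde\eta_j\equiv-\sigma_jz_j^{-1}\sum_i\phi_i^-.
\end{equation}
Write $[\,\cdot\,]_{\ge n}$ for the part with exponents of $z$ at least $n$,
and similarly for other ranges.

{\sl Case $c_j=n\ge0$.} Row $j$ has $p\equiv0$ and
$q\equiv\sigma_jz^ne^{t/z}$. So $\xi_j\equiv0$ and
$\tilde\xi_j\equiv\sigma_jt^n/n!$. The two sums in (\ref{tails}) are
$$
(1-\ep tz)\Bigl[\frac{\varphi\,p(\phi^+)}{1-\ep tz}\Bigr]_{\ge n}
\equiv\frac{\gamma_j(tz)^n}{n!},\qquad
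\bigl[\varphi\,p(\phi^-)\bigr]_{>n}\equiv0,
$$
because $p(\phi^\pm)\in\RR_{\le0}$ and $p(\phi^+)=1+O(t)$.

{\sl Case $c_j=-n<0$.} Row $j$ has $q\equiv0$ and
$p\equiv\sigma_j(-z)^{-n}\varphi^{-1}$. So $\tilde\xi_j\equiv0$. Setting
$1/z=\ep t$ shows that $\xi_j$ is congruent to $(-1)^n\sigma_j$ times the
coefficient of $z^n$ in $\varphi^{-1}/(1-\ep tz)$. That is,
$\xi_j\equiv\sigma_j\gamma_jt^n/n!$. The two sums in (\ref{tails}) are
$$
(1-\ep tz)\Bigl[\frac{e^{-t/z}q(\phi^+)}{1-\ep tz}\Bigr]_{<-n}\equiv0,\qquad
\bigl[e^{-t/z}q(\phi^-)\bigr]_{\le-n}\equiv\frac{(-t/z)^n}{n!}.
$$

In both cases
$(\Lb_{0j},\Lb_{j0},\Pi_{0j},\Pi_{j0})\equiv
(\eta_j,\xi_j,\tilde\eta_j,\tilde\xi_j)$, which gives (\ref{init}).
\end{proof}

Every formal power series solution of a system $ty'=f(t,y)$, with $f$
polynomial, converges (Briot--Bouquet). So Lemma \ref{unique} and Proposition
\ref{ivp} prove the existence and uniqueness in Theorem \ref{main}.

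Let $\la x,y\ra=x_0y_0-x_1y_1-\dots-x_ry_r$. Write $A^*$ for the adjoint of a
matrix with respect to this form, and $x^*=\la x,\cdot\,\ra$. When $\ep=0$, the
triple $(\Pi^*,\Lb^*,M^*)$ solves the same initial value problem as
$(\Lb,\Pi,M)$. Hence
\begin{equation}\label{adj}
\Pi=\Lb^*,\qquad M=M^*\qquad(\ep=0).
\end{equation}

\subsection{Proof of Theorem \ref{main}, (ii) and (iii)}

Let $B$ be the coefficient of $z$ in $q(\phi^-)$. We first show that
\begin{equation}\label{B}
2B=\tau'/\tau.
\end{equation}
The coefficients on both sides are polynomials in the weights, so we may
assume that no weight is zero. Since $\phi^-\in\XX_-$, (\ref{dh}) shows that
the coefficient of $z^h$ in $\sum\beta_i\phi^-_i$ is $d_h$ times that in
$\sum\alpha_i\phi_i^-$. So the coefficients of $p(\phi^-)$ and $q(\phi^-)$
satisfy
$$q_a=\sum_{b\le0}X_{ab}(t)\,p_b,$$
where $q_a=0$ for $a<0$, $q_0=1$ and $q_1=B$.

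Work modulo a fixed power of $t$, and take $m$ so large that $p_b\equiv0$ for
$b\le-m$. By Cramer's rule, $B\det T_m(t)$ is the determinant of $T_m(t)$ with
the row $a=0$ replaced by the row $a=1$. Since $\pl_uX_{ab}=X_{a+1,b}$, this
determinant is $\pl_u\det T_m(u)$ at $u=t$. By Proposition \ref{dets},
$\det T_m(u)$ depends only on the product $ut$, and after normalization
$\det T_m(t)$ tends to $\tau$ as $m\to\infty$. This proves (\ref{B}).

The operator $z\pl_z+\theta$ annihilates $e^{t/z}$. So the vector
$q(\Phi)=\tilde\xi+z\,q_1(\Phi)+\cdots$ satisfies (\ref{sum}). The coefficients
of $z^0$ and $z^1$ give
\begin{equation}\label{q0}
\theta\tilde\xi=M\tilde\xi,\qquad
(\theta+1)\,q_1(\Phi)=Mq_1(\Phi)+2t\Lb\tilde\xi.
\end{equation}
The first of these and $\theta\Pi=[M,\Pi]$ give
$\theta\tilde\eta^\top=-\tilde\eta^\top M$. As $B=\tilde\eta^\top q_1(\Phi)$,
we get
$$(\theta+1)B=2t\,\tilde\eta^\top\Lb\tilde\xi=2tg.$$
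With (\ref{B}), this says $\theta^2\log\tau=4t^2g$. Integrating twice, with
$\tau(0)=1$, proves (ii) and (iii).\hfill\rule{1.1ex}{1.1ex}

\section{Differential equations for involutions}

In this section $\ep=0$. For $\phi\in\XX$ put
$$
\Psi_0(\phi)=\sum_i\alpha_i\phi_i,\qquad
\Psi_j(\phi)=\sum_{I_i\subset[c_j,\infty)}\alpha_i\phi_i\quad(1\le j\le r),
$$
$$
f_j(\phi)=\Psi_j(\phi)\big|_{z=1}+(-1)^{c_j}\Psi_j(\phi)\big|_{z=-1}
\quad(0\le j\le r).
$$
By (\ref{pair}), the vectors $\Psi_j(\Phi)$ solve
$\pl_t\psi=(z\Lb-z^{-1}\Pi)\psi$. By (\ref{rows}), their initial values are
those in (\ref{psi}), up to the factor $-1/\sigma_j$ when $j\ge1$ and
$c_j\ge0$. Hence
\begin{equation}\label{Delta}
\Delta\doteq\det\bigl(f_0(\Phi),\dots,f_r(\Phi)\bigr).
\end{equation}

\begin{proposition}\label{inv}
Suppose the smallest $c_j$ is $c_r=-m$, with $m>0$ odd, and that $\rho_r=0$.
Then $F^2\doteq\tau\Delta$.
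\end{proposition}

\begin{proof}
Here $I_r=(-\infty,-m]$ and $\alpha_r=0$. Since $\sigma_r\ne0$, all other
$\alpha_i$ are nonzero. Put
$$\YY=\{\phi\in\XX\mid p(\phi)\in\RR_{\le0},\ q(\phi)\in\RR_{>-m}\}.$$
For $j\ge1$, let $u_j$ be the coefficient of $z^{c_j}$ in $\Psi_j$.

The functionals $p_{-m},\dots,p_0,u_1,\dots,u_{r-1}$ are free coordinates on
$\YY$. Indeed, $e^{tz}p=\sum_{i<r}\alpha_i\phi_i$ determines
$\phi_0,\dots,\phi_{r-1}$, once $u_j$ says how the coefficient of $z^{c_j}$ is
divided between the two intervals meeting at $c_j$. The condition on $q$ then
determines $\phi_r$, which has no effect on $q_a$ for $a>-m$. Note that
$u_r=p_{-m}$.

So $\YY$ has rank $m+r$, and $E\subset\YY$ is the common kernel of the $m-1$
functionals $q_{1-m},\dots,q_{-1}$. For any $r+1$ further functionals
$l=(l_0,\dots,l_r)$, let $[l]$ be the determinant of
$(q_{1-m},\dots,q_{-1},l_0,\dots,l_r)$ in the coordinates above. Complete the
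rows of $\Phi$ to a basis of $\YY$ over $\BC((t))$. In that basis the matrix
of these functionals is block triangular. Hence
\begin{equation}\label{factor}
[l]=\varrho(t)\det l(\Phi),
\end{equation}
with $\varrho$ independent of $l$. We use this for two choices of $l$.

{\sl First choice: $l=(q_0,u_1,\dots,u_r)$.} When all $u_j$ vanish, (\ref{dh})
gives $q_a=\sum_bX_{ab}(t)p_b$ for $a>-m$. As $\rho_r=0$, only diagrams with
$\lb_1'\le m$ contribute to $\tau$. So $[l]=\pm\det T_m(t)\doteq\tau$.

On the other hand, the lowest coefficients in (\ref{sum}) give
$\theta u_j(\Phi)=(M-c_j)u_j(\Phi)$, and (\ref{q0}) gives
$\theta q_0(\Phi)=Mq_0(\Phi)$. By (\ref{sys}), $\Tr M$ is the constant
$\sum c_j$. So $\det l(\Phi)$ is constant, and $\varrho\doteq\tau$.

{\sl Second choice: $l=f=(f_0,\dots,f_r)$.} Since $m$ is odd, $f_0$ and $f_r$
are $e^tp(1)\pm e^{-t}p(-1)$. For $0<j<r$, $f_j$ is $2u_j$ plus a linear form
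in $p$. The series $p$ with $p(\pm1)=0$ are
$$p=(z^{-1}-z)\sum_{-m<b<0}y_bz^b.$$
It follows that the $y_b$ are coordinates on the common kernel of the $f_j$,
and that $[f]$ is a nonzero constant times the determinant of the map
$(y_b)\mapsto(q_{1-m},\dots,q_{-1})$ on this kernel.

Put $\sum_h\nu_hz^h=e^{tz}\sum_by_bz^b$, so that $\nu=Wy$ and $\nu_h=0$ for
$h\le-m$. We claim that the element of the kernel with coordinates $y_b$ is
given by
$$
\alpha_i\phi_i=\sum_{[h,h+1]\subset I_i}\bigl(\nu_{h+1}z^h-\nu_hz^{h+1}\bigr)
\qquad(i<r).
$$
These expressions add up to $e^{tz}p$. Moreover the sums $\Psi_j$, $j\ge1$,
telescope at $z=\pm1$:
$$\Psi_j\big|_{z=1}=-\nu_{c_j},\qquad\Psi_j\big|_{z=-1}=(-1)^{c_j}\nu_{c_j}.$$
So $f_j=0$, which proves the claim.

By (\ref{dh}), the coefficient of $z^h$ in $\sum\beta_i\phi_i$ is $(K\nu)_h$
for $h>-m$. So the matrix of our map is $W^\top KW$. A diagram with even
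columns and $\lb'_1\ge m$ contains the box $(m+1,1)$, and then
$\rho^\lb_{\rm ev}=0$. Proposition \ref{dets} therefore gives
$[f]\doteq F^2$. Together with (\ref{Delta}), (\ref{factor}) and
$\varrho\doteq\tau$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i)]
If some negative $c_j$ has weight zero, our assumptions force it to be odd and
to be the smallest $c_j$. Then Proposition \ref{inv} applies. Setting $t=0$
shows that $\Delta(0)\ne0$ and fixes the constant.

Otherwise, adjoin $c_{r+1}=-m$ with $\rho_{r+1}=0$, where $m$ is large and
odd. Then $\sigma_{r+1}\ne0$. Work modulo $t^m$. The series $\tau$ and $F$ are
unchanged. By Lemma \ref{unique}, the new $\Lb$ and $\Pi$ are the old ones
bordered by zeros. So $\psi_1,\dots,\psi_r$ are unchanged, while $\psi_0$
gains the term $\sigma_{r+1}(-z)^{-m}e_{r+1}$, which cancels in
$\psi_0(1,t)+\psi_0(-1,t)$. The last row of the new determinant is thus
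$(0,\dots,0,-2\sigma_{r+1})$, and the new determinant is $-2\sigma_{r+1}$
times the old one. By Proposition \ref{inv}, $\Delta(0)\ne0$ and
$F^2\equiv\tau\Delta/\Delta(0)$ modulo $t^m$. Let $m\to\infty$.
\end{proof}

\section{Painlev\'e V for the longest monotone subsequence}

\subsection{Reduction to one equation}

Take $\ep=0$, $(c_1,c_2)=(\ell,-\ell)$, $\rho_1=\rho_2=0$ and
$\sigma_1=\sigma_2=1$, so that $\tau=\tau_{\ell,\ell}$. Let $R$ exchange $e_1$
and $e_2$ and fix $e_0$. The triple $(R\Pi R,\,R\Lb R,\,-RMR)$ solves the same
initial value problem as $(\Lb,\Pi,M)$. So
$$\Lb=R\Pi R,\qquad RMR=-M.$$
The vector $v=\tilde\xi$ spans the image of $\Pi$, and $\theta v=Mv$ by
(\ref{q0}). It follows from (\ref{adj}) that $\la v,Rv\ra$ is constant, equal
to $1$, and that
$$\Pi=v\,(Rv)^*,\qquad\Lb=(Rv)\,v^*.$$
With $\kappa=\la v,v\ra$ we obtain
$$g=\kappa^2,\qquad[\Lb,\Pi]=\kappa\bigl((Rv)(Rv)^*-vv^*\bigr).$$

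Let $\mathbf e=(e_1-e_2)/\sqrt2$, so that $\la\mathbf e,\mathbf e\ra=-1$. We
can write
$$v=\mathbf x+y\,\mathbf e,\qquad M=\mathbf m\mathbf e^*+\mathbf e\mathbf m^*,$$
with $\mathbf x$ and $\mathbf m$ in the plane fixed by $R$. Then
$\la\mathbf x,\mathbf x\ra=1-y^2$ and $\kappa=1-2y^2$. The equations for $v$
and $M$ become
$$
\theta\mathbf x=-y\,\mathbf m,\qquad
\theta y=\la\mathbf m,\mathbf x\ra,\qquad
\theta\mathbf m=-4t^2\kappa y\,\mathbf x.
$$
In particular $\mathbf x\wedge\mathbf m$ is constant. Evaluating its Gram
determinant at $t=0$ gives
$$(1-y^2)\la\mathbf m,\mathbf m\ra-(\theta y)^2=-\ell^2.$$
Therefore
$$
\theta^2y=y\,\frac{\ell^2-(\theta y)^2}{1-y^2}-4t^2y(1-y^2)(1-2y^2).
$$
Set $y=\sin\chi$. Using (\ref{init}) for the leading term, we get
\begin{equation}\label{chi}
\theta^2\chi=\ell^2\frac{\sin\chi}{\cos^3\chi}-t^2\sin4\chi,\qquad
\chi=\frac{t^\ell}{\sqrt2\,\ell!}+O(t^{\ell+1}).
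\end{equation}

The substitution $w=-\tan^2\chi$ turns (\ref{chi}) into (\ref{PV}), and
$\kappa=\cos2\chi=(1+w)/(1-w)$. Conversely, every holomorphic solution of
(\ref{PV}) comes from a holomorphic solution of (\ref{chi}). The latter is
unique, because for $n>\ell$ the equation expresses $n^2-\ell^2$ times the
$n$th coefficient of $\chi$ through earlier coefficients. So $w_\ell$ exists
and is unique, and (\ref{diag}) follows from Theorem \ref{main}(ii).

\remark For the longest increasing subsequence alone, equation (ii) of
\cite[Theorem 0.1]{AvM} takes the same form under
$g_\ell(t^2)=\cos^2\chi$, with $2t^2\sin2\chi$ in place of $t^2\sin4\chi$.

\subsection{End of the proof of Theorem \ref{mono}}

Let $C_{\ell m}$ be the matrix with entries
$$\frac{t^{a+b+1}}{(a+b+1)\,a!\,b!},\qquad0\le a<\ell,\quad0\le b<m.$$
By Giambelli's formula, its minors are the numbers $s_\lb[e^{tz}]$ with
$\lb_1\le\ell$ and $\lb_1'\le m$. Hence
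$\tau_{\ell,m}=\det(1+C_{\ell m}^\top C_{\ell m})$. For $t>0$ put
$C=C_{\ell\ell}$ and $G_\ell=\det(1+iC)$, so that
$\tau_{\ell,\ell}=|G_\ell|^2$.

The following computation is the standard one for solitons of the modified KdV
equation \cite{Hi}. Let $\omega_a=t^{a+1/2}/a!$ and $D=\diag(a+1/2)$. Then
$$\theta\omega=D\omega,\qquad\theta C=\omega\omega^\top=DC+CD.$$
With $S=(1+iC)^{-1}$ and $U=\theta\log G_\ell=i\,\omega^\top S\omega$, we find
$$
\theta U=2i\,\omega^\top DS\omega-U^2,\qquad
D\bar S-SD=iS\omega\omega^\top\bar S.
$$
The second identity gives
$\operatorname{Re}(2i\,\omega^\top DS\omega)=|U|^2$. So
$$
4t^2\kappa_\ell^2=\theta^2\log\tau_{\ell,\ell}
=2\bigl(|U|^2-\operatorname{Re}U^2\bigr)=4(\operatorname{Im}U)^2.
$$
As $U=it+O(t^2)$, it follows that
$\kappa_\ell=\operatorname{Im}(G_\ell'/G_\ell)$. Since $G_\ell$ is a
polynomial, $\kappa_\ell$ and $w_\ell$ are rational. Moreover,
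\begin{equation}\label{G}
G_\ell=\sqrt{\tau_{\ell,\ell}}\;\exp\Bigl(i\int_0^t\kappa_\ell(u)\,du\Bigr).
\end{equation}

Finally, let $b^\top$ be the last row of $C_{\ell+1,\ell}$. The Schur
complement formula and the formula for a rank-one perturbation give
$$
\operatorname{Re}\frac{G_{\ell+1}}{G_\ell}=1+b^\top(1+C^2)^{-1}b
=\frac{\det(1+C^2+bb^\top)}{\det(1+C^2)}
=\frac{\tau_{\ell+1,\ell}}{\tau_{\ell,\ell}}.
$$
Together with (\ref{G}), this is (\ref{near}).\hfill\rule{1.1ex}{1.1ex}

\subsection{Proof of Corollary \ref{quarter}}

This step uses only classical facts on tableaux. Let $\pi$ correspond to the
pair $(P,Q)$. Then $\pi^{-1}\iota$ corresponds to
$(Q^\top,\operatorname{evac}(P)^\top)$, where $\operatorname{evac}$ is
Sch\"utzenberger's evacuation \cite[Appendix 1 to Chapter 7]{S}. So the
solutions of $\pi^2=\iota$ correspond to the self-evacuating tableaux $P$ of
self-conjugate shape $\lb$.

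When $|\lb|$ is even, the self-evacuating tableaux of shape $\lb$ are
equinumerous with the standard domino tableaux of that shape \cite{vL}. These
exist exactly when
$$\{\lb_a-a\}_{a\ge1}=\{2(\mu_a-a)\}_{a\ge1}\cup\{2(\nu_a-a)+1\}_{a\ge1}$$
for two partitions $\mu,\nu$. In that case $|\lb|=2|\mu|+2|\nu|$, and their
number is $\binom{|\mu|+|\nu|}{|\mu|}f^\mu f^\nu$ \cite{SW}.

Conjugating $\lb$ replaces $(\mu,\nu)$ by $(\nu',\mu')$. So a self-conjugate
$\lb$ of size $4n$ has $\nu=\mu'$ and $|\mu|=n$, and it accounts for
$\binom{2n}n(f^\mu)^2$ permutations. Since $\lb_1=\max(2\mu_1-1,\,2\mu_1')$,
the condition $\lb_1\le L$ means $\mu_1\le\lceil L/2\rceil$ and
$\mu'_1\le\lfloor L/2\rfloor$. Summing over $\mu$ gives the
corollary.\hfill\rule{1.1ex}{1.1ex}

\section{The order of the differential equation}

This section proves Theorem \ref{order}. Throughout, $\ep=0$.

\subsection{An equation of order $2r$}

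Put $N=(1-\Lb)M(1-\Lb)$. From (\ref{sys}) we get $\theta\Tr(\Lb M)=0$ and
$\theta N=[N,M]$. Evaluating at $t=0$, where $\xi=e_0$, gives
\begin{equation}\label{integrals}
\Tr\Lb M=0,\qquad\Tr N^n=c_1^n+\dots+c_r^n\quad(1\le n\le r).
\end{equation}

Let $V$ be the variety of pairs $(\Lb,M)$ such that $\Lb$ is a projection of
rank one, $M=M^*$ and $\Tr\Lb M=0$. It is a vector bundle over the variety of
such projections, and so it is irreducible. By (\ref{sys}) and (\ref{adj}),
$\theta^ng=g_n(t,\Lb,M)$ for universal polynomials $g_n$. These polynomials,
and the traces $\Tr N^n$, are invariant under the orthogonal group of
$\la\,,\ra$.

Near the point $(e_0e_0^\top,\diag(0,1,\dots,r))$ of $V$, an orthogonal
conjugation close to the identity makes $M$ diagonal. The points of $V$ with
$M$ diagonal and $\Lb_{00}\ne0$ depend rationally on $3r$ parameters, namely
$2r$ for $\Lb$ and the entries $M_{11},\dots,M_{rr}$. Hence the $3r+1$
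functions
$$\Tr N,\ \dots,\ \Tr N^r,\qquad g_0,\ \dots,\ g_{2r}$$
satisfy a nonzero polynomial relation over $\BC[t]$. It holds on an open
subset of $V$, and therefore on all of $V$. The power sums in
(\ref{integrals}) are algebraically independent, so substituting them gives a
nonzero polynomial $P$, as required.

\subsection{No equation of lower order}

\begin{lemma}\label{bessel}
Let $n=\min_j|c_j|\ge1$, and let $J_\nu$ be the Bessel function. Then
$$1-g=\sum_{j=1}^r\sigma_j^2J_{|c_j|}(2t)^2+O(t^{3n}).$$
\end{lemma}

\begin{proof}
Put $Y=\Lb-\Pi$, so that $1-g=\frac12\Tr Y^2$. We have
$\theta Y=[\Lb+\Pi,M]$ and $\theta(\Lb+\Pi)=[Y,M]$. Using $\Lb\Pi\Lb=g\Lb$ and
$\Pi\Lb\Pi=g\Pi$, we obtain
\begin{equation}\label{Y}
\theta^2Y+4t^2gY=[[Y,M],M].
\end{equation}
Since $Y^*=-Y$, we have $Y_{00}=0$ and $Y_{0j}=Y_{j0}=:y_j$. By (\ref{init}),
$y_j=\pm\sigma_jt^{|c_j|}/|c_j|!+\cdots$. By the rank condition,
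$Y_{ij}=O(t^{2n})$ for $i,j\ge1$. So $1-g=\sum y_j^2+O(t^{4n})$.

Also $M=M(0)+O(t^n)$, because $[\Lb,\Pi]=[Y,\Pi]$. Hence (\ref{Y}) gives
$$(\theta^2+4t^2-c_j^2)\,y_j=O(t^{2n}).$$
The operator on the left annihilates $J_{|c_j|}(2t)$. It preserves the order
of any series of order greater than $|c_j|$. So
$y_j=\pm\sigma_jJ_{|c_j|}(2t)+O(t^{2n})$.
\end{proof}

\begin{lemma}\label{indep}
If $1,\nu_1,\dots,\nu_r$ are linearly independent over $\mathbb Q$, then
$\sum_jJ_{\nu_j}(2t)^2$ satisfies no algebraic differential equation of order
less than $2r$ over $\BC(t)$.
\end{lemma}

\begin{proof}
We use the theorem of Siegel and Kolchin \cite{K}: if no $\nu_j-\frac12$ and
no $\nu_i\pm\nu_j$ ($i\ne j$) is an integer, then the $2r$ functions
$J_{\nu_j},J'_{\nu_j}$ are algebraically independent over $\BC(t)$.

Suppose such an equation exists. After the higher derivatives are eliminated
by Bessel's equation, it becomes a polynomial identity in these $2r$
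functions. So it also holds for every function $\sum_jZ_j^2$ with
$$Z_j=A_jJ_{\nu_j}(2t)+B_jJ_{-\nu_j}(2t).$$
At $A_j=B_j=1$, the derivatives of $\sum Z_j^2$ with respect to the $2r$
constants are $2Z_jJ_{\pm\nu_j}(2t)$. They are linearly independent, since
each contains a power $t^{\pm2\nu_j}$ that occurs in no other. So their
Wronskian is nonzero. At a generic $t$, the jets of order $2r-1$ of the
functions $\sum Z_j^2$ therefore fill an open subset of $\BC^{2r}$, and the
equation is trivial.
\end{proof}

Now fix the weights, and the signs and relative order of the $c_j$. The
$\sigma_j$ are then nonzero constants. Write $\nu_j=|c_j|$. Suppose there is a
nonzero relation of order less than $2r$. Write it as a polynomial in $\nu$,
$t$ and $u,\theta u,\dots,\theta^{2r-1}u$, where $u=1-g$. Let $P_d$ be its
nonzero homogeneous part of lowest degree $d$ in the variables $\theta^iu$. By
Lemma \ref{bessel},
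\begin{equation}\label{small}
P_d\Bigl(\sum_j\sigma_j^2J_{\nu_j}(2t)^2\Bigr)=O\bigl(t^{(2d+1)n}\bigr),
\qquad n=\min_j\nu_j.
\end{equation}

On the other hand, for arbitrary constants $x_j$,
$$
P_d\Bigl(\sum_jx_jJ_{\nu_j}(2t)^2\Bigr)
=\sum_{i_1+\dots+i_r=d}Q_{\mathbf i}(\nu;t)
\prod_j\Bigl(\frac{x_jt^{2\nu_j}}{\Gamma(\nu_j+1)^2}\Bigr)^{i_j}.
$$
Here $Q_{\mathbf i}\in\BC(\nu)[[t]]$, and the coefficients have no poles when
all $\nu_j>0$. By Lemma \ref{indep}, not all $Q_{\mathbf i}$ vanish. Let $h$
bound the orders in $t$ of those that do not.

Take $\nu_j=n_0+k_j$, with integers $k_j\ge0$ in the prescribed order, such
that the numbers $\sum_ji_jk_j$ for different $\mathbf i$ differ by more than
$h$, and with $n_0>2d\max k_j+h$. Such $\nu$ are Zariski dense in $\BC^r$. So
we can choose one at which the leading coefficients of all the nonzero
$Q_{\mathbf i}$ are nonzero. For $x_j=\sigma_j^2$, the nonzero terms of the
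sum then have distinct orders in $t$, all smaller than $(2d+1)n$. This
contradicts (\ref{small}) and proves Theorem \ref{order}.
\hfill\rule{1.1ex}{1.1ex}

\begin{thebibliography}{99}

\bibitem{AvM} M. Adler and P. van Moerbeke, {\em Integrals over classical
groups, random permutations, Toda and Toeplitz lattices}, Comm. Pure Appl.
Math. {\bf 54} (2001), 153--205; arXiv:math/9912143.

\bibitem{BR} J. Baik and E. M. Rains, {\em Algebraic aspects of increasing
subsequences}, Duke Math. J. {\bf 109} (2001), 1--65.

\bibitem{B} A. Borodin, {\em Discrete gap probabilities and discrete
Painlev\'e equations}, Duke Math. J. {\bf 117} (2003), 489--542.

\bibitem{CR} M. Cafasso and G. Ruzza, {\em Integrable equations associated
with the finite-temperature deformation of the discrete Bessel point process},
J. London Math. Soc. {\bf 108} (2023), 273--308; arXiv:2207.01421.

\bibitem{CD} C. Charlier and A. Doeraene, {\em The generating function for the
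Bessel point process and a system of coupled Painlev\'e V equations}, Random
Matrices Theory Appl. {\bf 8} (2019); arXiv:1709.07365.

\bibitem{FW} P. J. Forrester and N. S. Witte, {\em Application of the
$\tau$-function theory of Painlev\'e equations to random matrices: PV, PIII,
the LUE, JUE and CUE}, Comm. Pure Appl. Math. {\bf 55} (2002), 679--727.

\bibitem{G} I. M. Gessel, {\em Symmetric functions and P-recursiveness},
J. Combin. Theory Ser. A {\bf 53} (1990), 257--285.

\bibitem{Gr} C. Greene, {\em An extension of Schensted's theorem}, Adv. Math.
{\bf 14} (1974), 254--265.

\bibitem{Hi} R. Hirota, {\em Exact solution of the modified Korteweg--de Vries
equation for multiple collisions of solitons}, J. Phys. Soc. Japan {\bf 33}
(1972), 1456--1458.

\bibitem{H} M. Hisakado, {\em Unitary matrix models and Painlev\'e III},
Modern Phys. Lett. A {\bf 11} (1996), 3001--3010.

\bibitem{IW} M. Ishikawa and M. Wakayama, {\em Minor summation formula of
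Pfaffians}, Linear and Multilinear Algebra {\bf 39} (1995), 285--305.

\bibitem{JMU} M. Jimbo, T. Miwa and K. Ueno, {\em Monodromy preserving
deformation of linear ordinary differential equations with rational
coefficients I}, Physica D {\bf 2} (1981), 306--352.

\bibitem{K} E. R. Kolchin, {\em Algebraic groups and algebraic dependence},
Amer. J. Math. {\bf 90} (1968), 1151--1164.

\bibitem{vL} M. A. A. van Leeuwen, {\em The Robinson--Schensted and
Sch\"utzenberger algorithms, an elementary approach}, Electron. J. Combin.
{\bf 3}(2) (1996), R15.

\bibitem{MT} T. Mano and T. Tsuda, {\em Hermite--Pad\'e approximation,
isomonodromic deformation and hypergeometric integral}, Math. Z. {\bf 285}
(2017), 397--431.

\bibitem{MNS} H. Moriya, R. Nagao and T. Sasamoto, {\em Exact large deviation
function of spin current for the one dimensional XX chain with domain wall
initial condition}, J. Stat. Mech. (2019), 063105.

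\bibitem{OS} A. Yu. Orlov and D. M. Scherbin, {\em Hypergeometric solutions of
soliton equations}, Theoret. Math. Phys. {\bf 128} (2001), 906--926.

\bibitem{S} R. P. Stanley, {\em Enumerative Combinatorics}, Vol. 2, Cambridge
University Press, 1999.

\bibitem{SW} D. W. Stanton and D. E. White, {\em A Schensted algorithm for rim
hook tableaux}, J. Combin. Theory Ser. A {\bf 40} (1985), 211--247.

\bibitem{TW0} C. A. Tracy and H. Widom, {\em On orthogonal and symplectic
matrix ensembles}, Comm. Math. Phys. {\bf 177} (1996), 727--754.

\bibitem{TW1} C. A. Tracy and H. Widom, {\em Random unitary matrices,
permutations and Painlev\'e}, Comm. Math. Phys. {\bf 207} (1999), 665--685.

\bibitem{TW2} C. A. Tracy and H. Widom, {\em On the distributions of the
lengths of the longest monotone subsequences in random words}, Probab. Theory
Related Fields {\bf 119} (2001), 350--380.

\bibitem{U} S. M. Ulam, {\em Monte Carlo calculations in problems of
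mathematical physics}, in: Modern Mathematics for the Engineer, Second Series,
McGraw-Hill, 1961, 261--281.

\end{thebibliography}
\end{document}
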